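\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lyap}{\mathcal{V}}
\newcommand{\Uadm}{\mathfrak{U}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Nonpreemptive scheduling with a bounded gap]
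{Nonpreemptive scheduling of multiclass many-server queues with a bounded optimality gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scheduling of a multiclass $M/M/n+M$ queue in the Halfin--Whitt regime when services cannot be interrupted. The criterion is either discounted or ergodic. For linear holding costs we prove that a nonpreemptive index rule, read off from the limiting HJB equation, costs at most a constant more than the best preemptive policy. We show by example that the constant cannot be replaced by $o(1)$. The previous bound, due to Ata and Gurvich, was a power of $\log n$, for discounted cost without abandonment. The corresponding diffusion-scale gap $O(n^{-1/2})$ is obtained for all separable and all smooth convex costs of polynomial growth, and a gap $O(n^{-1/4})$ for the remaining ones. The ergodic case answers a question of Arapostathis, Biswas and Pang.
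\end{abstract}

\maketitle

\section{Introduction}

This article concerns a pool of $n$ identical servers shared by $d\ge2$ classes of customers. Class $i$ arrives in a Poisson stream of rate $\lambda^n_i$, is served at exponential rate $\mu_i>0$, and abandons the queue at rate $\gamma_i\ge0$. The system is in the Halfin--Whitt regime \cite{HW}: the offered load $\mathbf r^n=\sum_i\lambda_i^n/\mu_i$ satisfies
\[
n=\mathbf r^n+\beta\sqrt{\mathbf r^n}+O(1)
\]
for a real constant $\beta$. Queue lengths are then of order $\sqrt n$. The cost is the discounted or long-run average of $r(\hat Q^n)$, where $r$ is convex and $\hat Q^n=Q^n/\sqrt n$ is the scaled queue length vector.

A preemptive controller may rearrange the queues at any instant. A nonpreemptive controller can only choose whom to admit when a server is free. We ask how much this restriction costs. Suppose that a waiting class-$i$ customer costs $c_i$ per unit time, and let $V$ solve the Hamilton--Jacobi--Bellman (HJB) equation of the limiting diffusion problem. Let every freed server take a customer from the nonempty queue with the largest index
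\begin{equation}\label{index0}
c_i+(\mu_i-\gamma_i)\,\partial_iV(\hat X^n),
\end{equation}
where $\hat X^n$ is the centered and scaled vector of customer counts. We show that no policy, whether or not it preempts or idles, improves on the unscaled cost of this rule by more than a constant independent of $n$. In general a constant is unavoidable (Theorem~\ref{T-linear}). Theorems~\ref{T-index} and~\ref{T-convex} treat convex costs.

{\bf Literature review:}\, Harrison and Zeevi \cite{HZ} analyzed the discounted diffusion problem with linear costs and proposed scheduling according to its HJB equation. The index \eqref{index0} comes from that equation, and it also underlies the computational work \cite{AK}. Atar, Mandelbaum and Reiman \cite{AMR} constructed asymptotically optimal preemptive and nonpreemptive policies for discounted costs. Their guarantee is a gap $o(\sqrt n)$ in unscaled terms. See \cite{Atar} for networks.

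The closest work is that of Ata and Gurvich. For linear discounted costs and no abandonment, they find nonpreemptive policies within $C\log^kn$ of the preemptive optimum, with $k$ depending on the parameters \cite[Theorem~2.1]{AG}. They use strong approximations and a sequence of fully nonlinear HJB equations whose diffusion coefficients depend on the control. To our knowledge this is the best bound so far. We remove the logarithm, allow abandonment and convex costs, and need only the single limiting equation.

The ergodic problem with preemption was solved, without a rate, by Arapostathis, Biswas and Pang. They record the nonpreemptive ergodic problem as open \cite[Section~1.1]{ABP}. We solve it for convex costs, with a rate.

{\bf Motivation and comparison:}\, Our starting point is the treatment by Biswas \cite{Bis} of a different model, in which several cross-trained pools are scheduled preemptively. There the allocation of customers is an action in a convex set that depends on the state, and one Lyapunov inequality holds for all actions. This gives every polynomial moment, uniformly over $n$ and over policies, and leads to a classical solution of the ergodic HJB equation. We use the same scheme. Its benefit here is that discontinuous and history-dependent policies need no separate stability analysis, and all error terms of polynomial growth are harmless. The Lyapunov function suited to our model is a polynomial variant of those in \cite{GS,AHP}. Errors are measured by comparing generators, as in \cite{Gur,BGH}.

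In \cite{Bis} the cost is then perturbed to obtain a continuous minimizer, which a preemptive policy can copy. A nonpreemptive policy cannot copy it. It needs time of order $n^{-1/2}$ to rearrange the queues, and meanwhile the indices move by $n^{-1/4}$ and may change their order. Our main new device is the function
\[
G=\frac1n\sum_{w,w'}a_w\wedge a_{w'},
\]
where the sum is over pairs of waiting customers and $a_w$ is the index of $w$. With the indices frozen, the drift of $G$ detects misplaced customers. Since $G$ is concave in the indices, changes in their order can only help. For constant indices $G$ is a quadratic form of the kind used in the achievable region method \cite{BPT}, and for convex costs our indices contain the marginal cost, as in the generalized $c\mu$ rule \cite{vM}. In summary, we
\begin{itemize}
\item prove that the price of nonpreemption is bounded, for discounted and ergodic costs, and is attained up to a constant by an explicit index rule;
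\item show that this order cannot be improved;
\item obtain nonpreemptive policies with polynomial rates for general convex costs.
\end{itemize}

{\bf Notations:} We write $e_1,\dots,e_d$ for the unit vectors, $e=\sum_ie_i$, and $\cS=\{u\in\Rd_+:e\cdot u=1\}$. The open ball of radius $R$ around $x$ is $\B_R(x)$, and $\B_R=\B_R(0)$. Throughout,
\[
h=n^{-1/2},\qquad s=s(x)=(e\cdot x)^+ .
\]
The letters $C$ and $\kappa$ denote positive constants, and $\omega=\omega(x)$ denotes a function of the form $C(1+|x|)^k$. They may change from line to line, but never depend on $n$, the state or the policy.

Section~\ref{S-main} describes the model and states the results. Section~\ref{S-HJB} states what we need about the HJB equation, and Section~\ref{S-stab} proves it together with uniform stability. The optimality gaps are estimated in Section~\ref{S-gap}.

\section{Setting and main results}\label{S-main}

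\emph{The Halfin--Whitt Regime.}
Fix $\lambda_i,\mu_i>0$, $\gamma_i\ge0$ and $\ell_i\in\R$. With $\rho_i=\lambda_i/\mu_i$, we assume
\begin{equation}\label{HW}
\sum_i\rho_i=1,\qquad \sup_n\,\bigl|\lambda^n_i-n\lambda_i-\sqrt n\,\ell_i\bigr|<\infty .
\end{equation}
This includes the setting of \cite{AG}. The spare capacity is $\beta=-\sum_i\ell_i/\mu_i$. We put $\Lambda^n=\sum_i\lambda^n_i$ and $\ul=\min_i\lambda_i$, and take $n$ so large that $\lambda_i^n\ge n\ul/2$ for all $i$.

\smallskip
\emph{State Descriptors.}
Let $X^n_i$, $Q^n_i$ and $Z^n_i$ count the class-$i$ customers in the system, in the queue and in service. They are nonnegative integers, and
\begin{equation}\label{dyn}
X^n=Q^n+Z^n,\qquad e\cdot Z^n\le n,\qquad X^n=X^n(0)+A^n-S^n-R^n .
\end{equation}
Here $A^n$, $S^n$ and $R^n$ count arrivals, service completions and abandonments. The scaled processes are $\hat X^n=h(X^n-n\rho)$ and $\hat Q^n=hQ^n$. We assume that $X^n(0)$ is deterministic and that $\sup_n|\hat X^n(0)|<\infty$.

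\smallskip
\emph{Scheduling Control.}
A \emph{policy} is a filtered probability space with adapted c\`adl\`ag processes satisfying \eqref{dyn}, such that the counting processes $A^n_i,S^n_i,R^n_i$ have no common jumps and have intensities $\lambda^n_i$, $\mu_iZ^n_i$, $\gamma_iQ^n_i$. Randomization and dependence on the past are thus allowed. Let $\Uadm^n$ be the set of all policies.

A state is \emph{work-conserving} if $e\cdot Q^n=(e\cdot X^n-n)^+$, and $\Uadm^n_{\rm wc}$ is the set of policies that visit only such states. A policy is \emph{nonpreemptive} if each $Z^n_i+S^n_i$ is nondecreasing and it starts from a prescribed work-conserving state $(X^n(0),Z^n(0))$. These policies form $\Uadm^n_{\rm np}$. They may idle servers on purpose.

\subsection{Control problem formulation}

\subsubsection{The cost minimization problem}
The running cost $r\colon\Rd_+\to\R_+$ is convex, and for some integer $m\ge1$,
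\begin{equation}\label{cost}
|r(q)-r(q')|\le C(1+|q|+|q'|)^{m-1}|q-q'| .
\end{equation}
Fix $\alpha\ge0$. For a process $F$ we write
\[
\tau_T=\int_0^Te^{-\alpha t}\,\D t,\qquad
\av F_T=\frac1{\tau_T}\Exp\int_0^Te^{-\alpha t}F(t)\,\D t,\qquad
\av F=\limsup_{T\to\infty}\av F_T .
\]
The cost of a policy $\pi$ and the preemptive value are
\[
J(\pi)=\av{r(\hat Q^n)},\qquad \widehat V^n=\inf_{\pi\in\Uadm^n_{\rm wc}}J(\pi).
\]
So $J$ is the ergodic cost if $\alpha=0$, and $\alpha$ times the discounted cost if $\alpha>0$. We assume throughout that
\begin{equation}\label{S}
\alpha>0,\qquad\text{or}\qquad \min_i\gamma_i>0,\qquad\text{or}\qquad\beta>0 .
\end{equation}

\subsubsection{The limiting controlled diffusion}
In a work-conserving state with $\hat X^n=x$, the vector $\hat Q^n$ belongs to
\[
\M(x)=\{q\in\Rd_+:\ e\cdot q=s(x)\}=s(x)\,\cS .
\]
The limiting diffusion, with action $q\in\M(x)$, has generator
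\[
L^q=\cD+b(x,q)\cdot\nabla,\qquad \cD=\sum_i\lambda_i\partial_{ii},\qquad
b_i(x,q)=\ell_i-\mu_ix_i+(\mu_i-\gamma_i)q_i .
\]
Its HJB equation, normalized by $V(0)=0$, is
\begin{equation}\label{HJB}
\min_{q\in\M(x)}\bigl\{L^qV(x)+r(q)\bigr\}=\alpha V(x)+\varrho .
\end{equation}
We fix the solution $(V,\varrho)$ given by Theorem~\ref{T-HJB} below, and put
\[
p_i(x)=(\mu_i-\gamma_i)\,\partial_iV(x),\qquad f(x,q)=r(q)+p(x)\cdot q .
\]
The minimizers in \eqref{HJB} are those of $f(x,\cdot)$ on $\M(x)$.

\subsubsection{The policies}
Both policies below are work-conserving and nonpreemptive. An arriving customer takes an idle server if there is one. A server that completes a service admits a waiting customer if there is one. Only the class of that customer remains to be specified. It is computed from the state just before the completion, with ties broken by class number.

\begin{definition}\label{D-index}
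Let $r(q)=\sum_ir_i(q_i)$ be separable. For $k\ge1$ put
\[
a_{ik}(x)=\frac{r_i(kh)-r_i((k-1)h)}{h}+p_i(x).
\]
The \emph{index policy} $\pi^n_*$ admits from the nonempty queue $i$ with the largest value of $a_{i,Q^n_i}(\hat X^n)$.
\end{definition}

For $r(q)=c\cdot q$ this is the rule \eqref{index0}. For general $r$ we use a tracking rule, as in \cite{AMR,AG}, but we let its target move at a limited speed.

\begin{definition}\label{D-track}
For each $x$ choose a minimizer $u^*(x)\in\cS$ of $u\mapsto f(x,s(x)u)$. Let the continuous $\cS$-valued process $U$ start at $e_1$ and solve
\[
\dot U=\frac{\ul\sqrt n}{4\,s(\hat X^n)}\bigl(u^*(\hat X^n)-U\bigr)\quad\text{if } s(\hat X^n)>0,
\qquad \dot U=0\quad\text{otherwise}.
\]
The \emph{tracking policy} $\bar\pi^n$ admits from the nonempty queue $i$ with the largest value of $\hat Q^n_i-s(\hat X^n)U_i$.
\end{definition}

Since $s(\hat X^n)$ is a multiple of $h$, the equation for $U$ has bounded coefficients. We can now state our results. They hold under \eqref{HW}, \eqref{cost} and \eqref{S}, for all sufficiently large $n$.

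\begin{theorem}\label{T-index}
If $r$ is separable, then $J(\pi^n_*)\le\widehat V^n+Cn^{-1/2}$.
\end{theorem}

\begin{theorem}\label{T-convex}
For every $r$ we have $J(\bar\pi^n)\le\widehat V^n+Cn^{-1/4}$. If $r$ is differentiable and $|\nabla r(q)-\nabla r(q')|\le\omega(q)|q-q'|$ whenever $|q-q'|\le1$, then $J(\bar\pi^n)\le\widehat V^n+Cn^{-1/2}$.
\end{theorem}

For linear costs we return to the original scale and compare with all policies.

\begin{theorem}\label{T-linear}
Let $r(q)=c\cdot q$ with all $c_i>0$. Write $\mathcal J(\pi)=\av{c\cdot Q^n}$ and $\mathcal J^n_*=\inf_{\pi\in\Uadm^n}\mathcal J(\pi)$.
\begin{enumerate}
\item[(a)] $\mathcal J(\pi^n_*)\le\mathcal J^n_*+C$.
\item[(b)] Suppose that $\mu_i=\mu$ and $\gamma_i=\gamma\le\mu$ for all $i$, and that the $c_i$ are not all equal. Then $\mathcal J(\pi)\ge\mathcal J^n_*+\kappa$ for every $\pi\in\Uadm^n_{\rm np}$.
\end{enumerate}
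\end{theorem}

Part (b) covers both criteria and includes the case $\gamma=0$ of \cite{AG}. It also shows that the exponent $1/2$ in Theorems~\ref{T-index} and~\ref{T-convex} is the best possible.

\section{The HJB equation of the limiting problem}\label{S-HJB}

For a function $\phi$ on $\Rd$ and $h\in(0,1]$, define
\[
\Delta_i\phi(x)=\frac{\phi(x+he_i)-2\phi(x)+\phi(x-he_i)}{h^2},\qquad
\nabla^-_i\phi(x)=\frac{\phi(x)-\phi(x-he_i)}h ,
\]
and let $\cD_h=\sum_i\lambda_i\Delta_i$.

\begin{theorem}\label{T-HJB}
Equation \eqref{HJB} has a solution $(V,\varrho)\in\cC^2(\Rd)\times\R$ such that, for all $h\in(0,1]$ and all $j$,
\begin{enumerate}
\item[(i)] $|V|+|\nabla V|+|D^2V|\le\omega$;
\item[(ii)] $|\cD_hV-\cD V|\le h\,\omega$ and $|\cD_h\partial_jV|\le\omega$.
\end{enumerate}
\end{theorem}

Existence for \eqref{HJB} is not new; compare \cite{AMR,ABP}. What matters to us is (ii). It would be immediate if $V$ had locally bounded third derivatives, but the equation shows only that $\cD V$ is locally Lipschitz. We shall see that this is enough, because $\cD_h$ is an average of $\cD$.

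We use the following result of \cite[Theorem~3]{AMR}. Let $\eta>0$, and let $L(x,u)\ge0$ be continuous on $\Rd\times\cS$, of polynomial growth, and locally H\"older in $x$ uniformly in $u$. Then the $\eta$-discounted value function of the limiting diffusion with running cost $L$ is a $\cC^2$ solution, of polynomial growth, of its HJB equation. For $L(x,u)=r(s(x)u)$ this gives a function $V_\eta\ge0$ with
\begin{equation}\label{HJBeta}
\cD V_\eta+H(x,\nabla V_\eta)=\eta V_\eta,\qquad
H(x,\xi)=\min_{u\in\cS}\bigl\{b(x,s(x)u)\cdot\xi+r(s(x)u)\bigr\}.
\end{equation}
By \eqref{cost}, $H$ is locally Lipschitz, with a constant that is polynomial in $|x|+|\xi|$.

\section{Uniform stability and related results}\label{S-stab}

From now on we drop the superscript $n$ on processes. In a state $(X,Q)$ with $\hat X=x$ and $\hat Q=q$, the generator of the queue acts on functions of $x$ by
\begin{align}
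\cA\phi&=\sum_i\lambda^n_i\bigl[\phi(x+he_i)-\phi(x)\bigr]+\sum_i(\mu_iZ_i+\gamma_iQ_i)\bigl[\phi(x-he_i)-\phi(x)\bigr]\nonumber\\
&=\sum_i\bigl(\lambda_i+O(h)\bigr)\Delta_i\phi(x)+\sum_i\bigl(b_i(x,q)+O(h)\bigr)\nabla^-_i\phi(x).\label{gen}
\end{align}
The second line follows from \eqref{HW} and $Z=n\rho+\sqrt n(x-q)$, and its $O(h)$ terms do not depend on the state. In a work-conserving state we also have
\begin{equation}\label{rates}
\text{total jump rate}\le Cn(1+h|x|),\qquad
\Bigl|\Lambda^n-\sum_i\mu_iZ_i\Bigr|+\sum_i\gamma_iQ_i\le\sqrt n\,\omega .
\end{equation}

\begin{lemma}\label{L-lyap}
There is $\Lyap\in\cC^2(\Rd)$ with $\kappa(1+|x|)\le\Lyap(x)\le C(1+|x|)$ and the following property. For each integer $k\ge2$ there are $C_k,\kappa_k>0$ such that
\[
(L^q-\alpha)\Lyap^k\le C_k-\kappa_k\Lyap^{k-1},\qquad
(\cA-\alpha)\Lyap^k\le C_k-\kappa_k\Lyap^{k-1}.
\]
The first inequality holds for all $x$ and $q\in\M(x)$. The second holds in all work-conserving states, once $n$ is large enough in terms of $k$.
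\end{lemma}

\begin{proof}
Put $\bar\gamma_i=\gamma_i/\mu_i$ and $\bar\gamma=\min\{\frac12,\bar\gamma_1,\dots,\bar\gamma_d\}$. Fix $\theta\in(0,\frac1{2d}]$ with $\theta\max_i\bar\gamma_i\le\frac12$. Let $\eps=\frac14\wedge\frac\beta{8d}$ if $\beta>0$, and $\eps=\frac14$ otherwise. Choose $\psi\in\cC^2(\R)$ and $R>1$ such that
\[
\psi\ge1,\quad 0\le\psi''\le\eps,\quad \psi'=1\text{ on }[-1,\infty),\quad \psi'=-\theta\text{ on }(-\infty,-R].
\]
Let $y_i=x_i-\ell_i/\mu_i-\beta/d$, so that $e\cdot y=e\cdot x$, and define $\Lyap(x)=\sum_i\psi(y_i)/\mu_i$.

We treat $\cA$. The argument for $L^q$ is the same with $h=0$ and derivatives in place of differences. Let $\sigma_i=h^{-1}(\psi(y_i)-\psi(y_i-h))\in[-\theta,1]$. Then $\sigma_i=1$ if $y_i\ge0$, and $\sigma_i=-\theta$ if $y_i\le-R$. By \eqref{gen}, $\cA\Lyap\le\eps+Ch+B$, where
\[
B=-\frac\beta d\sum_i\sigma_i-\sum_i\sigma_iy_i+\sum_i\sigma_i(1-\bar\gamma_i)q_i .
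\]
The choice of $\theta$ gives $\sigma_i(1-\bar\gamma_i)\le1-\bar\gamma$. Hence
\[
B\le C-\sum_i(y_i^++\theta y_i^-)+(1-\bar\gamma)(e\cdot y)^+ .
\]
Since $(e\cdot y)^+\le\sum_iy_i^+$, we always have $B\le C$. Moreover $B\le C-\kappa|y|$ if $\bar\gamma>0$ or $e\cdot y\le0$.

Now let $\beta>0$ and $e\cdot y>0$. As $\sigma_iy_i\ge y_i$ for every $i$, the last two terms of $B$ add up to at most $0$. Some $y_i$ is positive, so $\sum_i\sigma_i\ge1-(d-1)\theta\ge\frac12$. Thus $B\le-\beta/(2d)$.

We conclude that $\cA\Lyap\le C$ in every case. If $\alpha=0$, then \eqref{S} shows that $\cA\Lyap\le-\kappa$ outside a fixed ball, for large $n$. Each jump changes $\Lyap$ by at most $Ch$, so Taylor's formula and \eqref{rates} give
\[
\cA\Lyap^k\le k\Lyap^{k-1}\cA\Lyap+C_k\bigl(\Lyap^{k-2}+h\Lyap^{k-1}\bigr).
\]
If $\alpha=0$, the claim follows for small $h$. If $\alpha>0$, the right side is at most $C_k\Lyap^{k-1}$, which is dominated by $\alpha\Lyap^k$ outside a ball.
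\end{proof}

Under $\pi^n_*$ the pair $(X,Q)$ is a Markov process, and under $\bar\pi^n$ so is $(X,Q,U)$. We write $\cA$ for their generators as well, since they agree with \eqref{gen} on functions of $x$. In the next lemma $F$ is a function of $x$ under any work-conserving policy, or a function of the Markov state, differentiable in $U$, under one of these two policies.

\begin{lemma}\label{L-av}
Fix $\omega$ and let $n$ be large. Under every work-conserving policy, $\av{\omega(\hat X)}\le C$. If $|F|\le\omega$, and $F_0$ is the initial value of $F$, then
\begin{equation}\label{dynkin}
\lim_{T\to\infty}\av{\cA F-\alpha F}_T=-\alpha F_0 .
\end{equation}
If in addition $\cA F\le-\Xi+K\omega$ for a process $\Xi\ge0$ and a number $K\ge1$, then $\av\Xi\le CK$.
\end{lemma}

\begin{proof}
Choose $k$ with $\omega\le C\Lyap^{k-1}$. The number of customers is at most its initial value plus a Poisson variable, so Dynkin's formula applies to functions of polynomial growth. Lemma~\ref{L-lyap} gives
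\[
e^{-\alpha T}\Exp\Lyap^k(\hat X(T))+\kappa_k\tau_T\av{\Lyap^{k-1}(\hat X)}_T\le C(1+\tau_T).
\]
This proves the first claim. By Jensen's inequality it also gives
\[
\tau_T^{-1}e^{-\alpha T}\Exp\Lyap^{k-1}(\hat X(T))\le C\tau_T^{-1}e^{-\alpha T/k}(1+\tau_T)^{1-1/k}\longrightarrow0 .
\]
Since $\tau_T^{-1}\to\alpha$, Dynkin's formula for $F$ yields \eqref{dynkin}. For the last claim, average the inequality $\Xi\le-(\cA F-\alpha F)+(\alpha+K)\omega$.
\end{proof}

The next lemma is an elementary fact of potential theory, a form of the classical regularity of Poisson's equation in Zygmund classes.

\begin{lemma}\label{L-kernel}
Let $\phi\in\cC^2(\Rd)$ have compact support, and let $\cD\phi$ be Lipschitz with constant $K$. Then $|\cD_h\phi-\cD\phi|\le CKh$ and $|\cD_h\partial_j\phi|\le CK$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the fundamental solution of $\cD$, and put $\mathsf k=\cD_1\Phi$. This function is locally integrable. For $|y|\ge2$ we have $\cD\Phi(y)=0$, and the third-order terms of Taylor's formula cancel in symmetric differences. Hence
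\[
|\mathsf k(y)|\le C\sup_{\B_1(y)}|D^4\Phi|\le C|y|^{-d-2},
\]
and $\int(1+|y|)|\mathsf k(y)|\,\D y<\infty$. The function $\Phi$ is homogeneous of degree $2-d$, up to an additive constant when $d=2$. So $\cD_h\Phi=h^{-d}\mathsf k(\cdot/h)$, and the identity $\phi=\Phi*\cD\phi$ gives
\[
\cD_h\phi(x)=\int\mathsf k(y)\,\cD\phi(x-hy)\,\D y .
\]
Letting $h\to0$ for one nonzero test function shows that $\int\mathsf k=1$. The first bound follows. The formula also shows that $\cD_h\phi$ is Lipschitz with constant $CK$, which is the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-HJB}]
We first record an interior estimate. Let $K\ge1$, and suppose that $|\cD\phi|\le K|\nabla\phi|+K'$ on $\B_{1/K}(x)$. Then $\phi$ solves a linear equation there with drift bounded by $K$ and right side bounded by $K'$. After rescaling, \cite[Theorem~9.11]{GT} bounds $\phi$ in $W^{2,2d}$ on the ball of half the radius, and
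\begin{equation}\label{grad}
|\nabla\phi(x)|\le C\Bigl(K\sup_{\B_{1/K}(x)}|\phi|+K'\Bigr).
\end{equation}

\emph{Step 1: a solution of polynomial growth.}
Put $\bar V_\eta=V_\eta-V_\eta(0)$ and $\varrho_\eta=\eta V_\eta(0)$. If $\alpha>0$, take $(V,\varrho)=(\bar V_\alpha,\varrho_\alpha)$.

Let $\alpha=0$ and $\eta\in(0,1)$. We have $r(q)\le C\Lyap^m(x)$ on $\M(x)$. It\^o's formula and Lemma~\ref{L-lyap} therefore give $0\le V_\eta\le C(\eta^{-1}+\Lyap^{m+1})$. In particular $0\le\varrho_\eta\le C$. By Lemma~\ref{L-lyap} again, there is $R$, independent of $\eta$, such that
\[
L^q\Lyap^{m+2}(x)<-|\varrho_\eta-r(q)|\qquad\text{for }|x|\ge R,\ q\in\M(x).
\]
With $M_\eta=\sup_{\B_R}|\bar V_\eta|$, we claim that
\begin{equation}\label{barrier}
|\bar V_\eta|\le M_\eta+\Lyap^{m+2}.
\end{equation}
The function $\phi=\pm\bar V_\eta-M_\eta-\Lyap^{m+2}$ tends to $-\infty$ at infinity. A positive maximum would be attained at a point $x$ with $|x|>R$, and there $(L^q-\eta)\phi<0$ for every $q$. But if $q$ is a minimizing action at $x$ in \eqref{HJBeta}, then $(L^q-\eta)\bar V_\eta(x)=\varrho_\eta-r(q)$, which gives $(L^q-\eta)\phi(x)>0$. This proves \eqref{barrier}.

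Suppose that $M_\eta\to\infty$ along a sequence $\eta\to0$. By \eqref{HJBeta},
\begin{equation}\label{ineq}
|\cD\bar V_\eta|\le C(1+|x|)|\nabla\bar V_\eta|+\eta|\bar V_\eta|+C(1+|x|)^m .
\end{equation}
By \eqref{barrier} and the interior estimate, a subsequence of $\bar V_\eta/M_\eta$ converges in $\cC^1_{\rm loc}$, and weakly in $W^{2,2d}_{\rm loc}$, to a function $v$. It satisfies $v(0)=0$, $|v|\le1$, $\sup_{\B_R}|v|=1$, and $|\cD v|\le C(1+|x|)|\nabla v|$ almost everywhere. The strong maximum principle \cite[Theorem~9.6]{GT} forces $v$ to be constant, a contradiction.

So $M_\eta$ stays bounded as $\eta\to0$. By the same compactness, $(\bar V_\eta,\varrho_\eta)$ converges along a subsequence to a solution $(V,\varrho)$ of \eqref{HJB} with $|V|\le\omega$. Since $H(x,\nabla V)$ is locally H\"older continuous, $V\in\cC^2$.

\emph{Step 2: derivative bounds.}
In both cases $|\cD V|\le C(1+|x|)|\nabla V|+\omega$, so \eqref{grad} gives $|\nabla V|\le\omega$. Therefore
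\begin{equation}\label{DV}
\cD V=\alpha V+\varrho-H(x,\nabla V)
\end{equation}
is bounded by $\omega$. The interior estimate for Poisson's equation bounds the $\cC^{0,1/2}$ norm of $\nabla V$ on $\B_2(x)$ by $\omega(x)$. The same bound then holds for the right side of \eqref{DV}, and Schauder's estimate \cite[Theorem~4.6]{GT} gives $|D^2V|\le\omega$. This proves (i).

By (i) and \eqref{DV}, $\cD V$ is Lipschitz on $\B_3(x)$ with constant $\omega(x)$. Let $\chi$ be a smooth function supported in $\B_3$ and equal to $1$ on $\B_2$. Lemma~\ref{L-kernel}, applied to $\chi(\cdot-x)V$, gives (ii) at the point $x$.
\end{proof}

\section{Optimality gaps}\label{S-gap}

The instantaneous loss of an action $q\in\M(x)$ is
\[
g(x,q)=f(x,q)-\min_{q'\in\M(x)}f(x,q')\ \ge0 .
\]
We first reduce the upper bounds to estimates on $g$. Lemma~\ref{L-av} is used below for finitely many functions $\omega$, so one threshold for $n$ suffices.

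\begin{lemma}\label{L-reduce}
In every work-conserving state,
\begin{equation}\label{Ap}
|p|\le\omega,\qquad |p(x\pm he_j)-p(x)|\le h\omega,\qquad |\cA p_i|\le\omega .
\end{equation}
Every work-conserving policy $\pi$ satisfies $J(\pi)\le\widehat V^n+\av{g(\hat X,\hat Q)}+Ch$.
\end{lemma}

\begin{proof}
The first two bounds follow from Theorem~\ref{T-HJB}(i), which also gives
\[
|\Delta_iV|+|\nabla_i^-\partial_jV|+h|\Delta_i\partial_jV|\le\omega,\qquad |\nabla^-_iV-\partial_iV|\le h\omega .
\]
Inserting these bounds and Theorem~\ref{T-HJB}(ii) in \eqref{gen}, we get $|\cA\partial_jV|\le\omega$ and $|\cA V-L^qV|\le h\omega$. This completes \eqref{Ap}.

Equation \eqref{HJB} says that $L^qV+r(q)=\alpha V+\varrho+g(x,q)$. Hence
\[
\bigl|r(q)-\varrho-g(x,q)+(\cA V-\alpha V)\bigr|\le h\omega .
\]
By Lemma~\ref{L-av}, every work-conserving policy satisfies
\[
\bigl|J(\pi)-\varrho-\alpha V(\hat X(0))-\av{g(\hat X,\hat Q)}\bigr|\le Ch .
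\]
As $g\ge0$, this gives the lower bound $\widehat V^n\ge\varrho+\alpha V(\hat X(0))-Ch$. The two displayed bounds together prove the lemma.
\end{proof}

\subsection{The index policy}
Let $r$ be separable. Call a pair $w=(i,k)$ with $k\ge1$ a \emph{slot} of class $i$, and write $a_w=a_{ik}(x)$. By convexity, $a_{ik}$ is nondecreasing in $k$. In a work-conserving state the occupied slots form the set
\[
W=\{(i,k):1\le k\le Q_i\},\qquad |W|=\sqrt n\,s(x).
\]
Let $v_j=a_{j,Q_j+1}$ be the index of the first vacant slot of class $j$, and let $v_*=\min_jv_j$. By \eqref{cost} and \eqref{Ap}, the $v_j$ and the indices of all occupied slots are bounded in absolute value by $\omega$. Define
\[
\Gamma=\sum_{w\in W}(a_w-v_*)^+,\qquad
G(x,W)=\frac1n\sum_{w\in W}\sum_{w'\in W}a_w(x)\wedge a_{w'}(x).
\]
Note that $|G|\le\omega$.

\begin{lemma}\label{L-loss}
In every work-conserving state, $g(x,hQ)\le h\Gamma+h\omega$.
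\end{lemma}

\begin{proof}
We have $f(x,hQ)=r(0)+h\sum_{w\in W}a_w$. Let $Q'\in\mathbb Z^d_+$ satisfy $e\cdot Q'=e\cdot Q$, and let $W'$ be its set of slots. Then $|W\setminus W'|=|W'\setminus W|$, and every slot outside $W$ has index at least $v_*$. Therefore
\[
f(x,hQ)-f(x,hQ')\le h\sum_{w\in W\setminus W'}(a_w-v_*)\le h\Gamma .
\]
Every point of $\M(x)$ lies within distance $Ch$ of such a point $hQ'$, and $f(x,\cdot)$ is Lipschitz on $\M(x)$ with constant $\omega$.
\end{proof}

The following drift inequality is the heart of the paper.

\begin{lemma}\label{L-pair}
Under the index policy, $\cA G\le-\ul\,\Gamma+\omega$.
\end{lemma}

\begin{proof}
A transition takes $(x,W)$ to $(x',W')$, where $x'=x\pm he_j$ and $W'$ differs from $W$ by at most one slot. Write $\sum^*$ for the sum over transitions, weighted by their rates. Then $\cA G=\mathrm I+\mathrm{II}$, where
\[
\mathrm I=\sum\nolimits^*\bigl[G(x,W')-G(x,W)\bigr],\qquad
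\mathrm{II}=\sum\nolimits^*\bigl[G(x',W')-G(x,W')\bigr].
\]

\emph{Step 1: frozen indices.}
If $W$ is empty, then $\Gamma=0$ and each bracket in $\mathrm I$ is at most $\omega/n$. So $\mathrm I\le\omega$ by \eqref{rates}.

Let $W$ be nonempty, so that all servers are busy, and put $\Sigma=\sum_{w\in W}a_w$. An arrival of class $j$ fills a slot with index $v_j$. It changes $nG(x,\cdot)$ by
\[
v_j+2\sum_{w\in W}a_w\wedge v_j=v_j+2\Sigma-2\sum_{w\in W}(a_w-v_j)^+ .
\]
A service completion, of any class, vacates a slot with index $a^*=\max_{w\in W}a_w$. Indeed, the largest index in each class is that of its last occupied slot. The change in $nG(x,\cdot)$ is therefore $a^*-2\Sigma$. An abandonment changes $nG(x,\cdot)$ by at most $(2|W|+1)\omega\le\sqrt n\,\omega$. Summing with the rates, we obtain
\[
n\,\mathrm I\le2\Bigl(\Lambda^n-\sum_i\mu_iZ_i\Bigr)\Sigma-2\sum_j\lambda^n_j\sum_{w\in W}(a_w-v_j)^+
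+n\omega+\sqrt n\,\omega\sum_i\gamma_iQ_i .
\]
Since $|\Sigma|\le\sqrt n\,\omega$, the first and last terms are at most $n\omega$ by \eqref{rates}. In the second term keep only a class $j$ with $v_j=v_*$, and use $2\lambda_j^n\ge n\ul$. This gives $\mathrm I\le-\ul\,\Gamma+\omega$.

\emph{Step 2: moving indices.}
Order all slots by their indices at the current point $x$, breaking ties lexicographically. For a finite set $W'$ of slots, let $\nu_i(W')$ count the pairs in $W'\times W'$ whose smaller member has class $i$. If $w$ is the smaller member of $(w,w')$ and has class $i$, then
\[
a_w(x')\wedge a_{w'}(x')\le a_w(x')=a_w(x)\wedge a_{w'}(x)+p_i(x')-p_i(x).
\]
Summing over pairs gives
\[
G(x',W')-G(x,W')\le\frac1n\sum_i\nu_i(W')\bigl(p_i(x')-p_i(x)\bigr).
\]
We have $\nu_i(W)\le|W|^2\le n\omega$ and $|\nu_i(W')-\nu_i(W)|\le2|W|+1\le\sqrt n\,\omega$. Replacing $\nu_i(W')$ by $\nu_i(W)$, and using \eqref{rates} and \eqref{Ap}, we find
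\[
\mathrm{II}\le\frac1n\sum_i\nu_i(W)\,\cA p_i+\frac1n\cdot n\omega\cdot\sqrt n\,\omega\cdot h\omega\le\omega .
\]
Adding the two steps proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-index}]
Lemmas~\ref{L-pair} and~\ref{L-av} give $\av\Gamma\le C$ under $\pi^n_*$. By Lemma~\ref{L-loss}, $\av{g(\hat X,\hat Q)}\le Ch$. Now apply Lemma~\ref{L-reduce}.
\end{proof}

\subsection{The tracking policy}
We use two consequences of \eqref{gen} and \eqref{rates}. First, if $|\nabla\phi|\le\omega$ and $\nabla\phi$ is Lipschitz on $\B_2(x)$ with constant $K\omega(x)$, where $K\ge1$, then $|\cA\phi|\le K\omega$. Second, if every jump changes $F_1$ and $F_2$ by at most $h\omega$, then
\begin{equation}\label{prod}
|\cA(F_1F_2)-F_1\cA F_2-F_2\cA F_1|\le\omega .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T-convex}]
Let $\delta=\hat Q-sU$. Then $e\cdot\delta=0$ and $|\delta|\le\omega$. By \eqref{cost} and \eqref{Ap} there is a fixed integer $k$ such that, with $\zeta(x)=(1+|x|^2)^k$,
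\begin{equation}\label{split}
g(x,\hat Q)\le g(x,sU)+C\zeta(x)|\delta| .
\end{equation}
We bound the averages of the two terms in turn.

\emph{Step 1: the queue follows its target.}
Put $\osc\delta=\max_i\delta_i-\min_i\delta_i$, so that $|\delta|\le\sqrt d\,\osc\delta$. We claim that
\begin{equation}\label{track}
\cA|\delta|^2\le-\tfrac12\ul\sqrt n\,\osc\delta+\omega .
\end{equation}
If $s=0$, then $\delta=0$, and $|\delta|\le Ch$ after any jump. So \eqref{track} follows from \eqref{rates}.

Let $s>0$, and let $I$ be the class that would be admitted. If $\delta\ne0$, every class maximizing $\delta_i$ has $\delta_i>0$ and hence a nonempty queue. So $\delta_I=\max_i\delta_i$, and this is trivially true also if $\delta=0$. An arrival of class $j$, a service completion, and an abandonment of class $j$ change $\delta$ by
\[
h(e_j-U),\qquad -h(e_I-U),\qquad -h(e_j-U),
\]
respectively. Between jumps, $\dot\delta=-\frac14\ul\sqrt n\,(u^*-U)$. By \eqref{rates}, we may drop the abandonments and the terms quadratic in the jumps, and replace the service rate by $\Lambda^n$, at a total cost of $\omega$. Thus
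\[
\cA|\delta|^2\le2h\sum_j\lambda^n_j(\delta_j-\delta_I)-\tfrac12\ul\sqrt n\;\delta\cdot(u^*-U)+\omega .
\]
The first term is at most $-\ul\sqrt n\,\osc\delta$, and $|\delta\cdot(u^*-U)|\le\osc\delta$. This proves \eqref{track}.

Since $|\cA\zeta|\le\omega$, \eqref{prod} gives $\cA(\zeta|\delta|^2)\le-\kappa\sqrt n\,\zeta|\delta|+\omega$. By Lemma~\ref{L-av},
\begin{equation}\label{step1}
\av{\zeta(\hat X)|\delta|}\le Ch .
\end{equation}

\emph{Step 2: the target is nearly optimal.}
Let $\varphi$ be a smooth probability density with compact support in $\Rd_+$. For $\eps\in(0,1]$ put $\tilde r(q)=\int r(q+\eps y)\varphi(y)\,\D y$. This function is convex, and \eqref{cost} gives
\[
|\tilde r-r|\le\eps\omega,\qquad |\nabla\tilde r|\le\omega,\qquad |D^2\tilde r|\le K\omega,\qquad\text{where }K=1/\eps .
\]
In this step $\omega$ does not depend on $\eps$. Under the smoothness hypothesis of the theorem, take instead $\tilde r=r$, $\eps=0$ and $K=1$. Let $\tilde f(x,q)=\tilde r(q)+p(x)\cdot q$, and define
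\[
F(x,u)=s\bigl[\tilde f(x,su)-\tilde r(0)\bigr]=s\bigl[\tilde r(su)-\tilde r(0)\bigr]+s^2\,p(x)\cdot u .
\]
Then $|F|\le\omega$. For fixed $u$, the function $t\mapsto t^+[\tilde r(t^+u)-\tilde r(0)]$ is $\cC^1$, also at $t=0$, and its derivative is locally Lipschitz with constant $K\omega$. The function $t\mapsto(t^+)^2$ has a Lipschitz derivative as well. By \eqref{Ap} and \eqref{prod}, the jumps therefore contribute at most $K\omega$ to $\cA F$.

When $s>0$, the motion of $U$ contributes $\frac14\ul\sqrt n$ times the derivative of the convex function $u\mapsto\tilde f(x,su)$ at $U$ in the direction $u^*-U$. That derivative is at most
\[
\tilde f(x,su^*)-\tilde f(x,sU)\le-g(x,sU)+\eps\omega .
\]
When $s=0$, the process $U$ does not move and $g(x,sU)=0$. In both cases
\[
\cA F\le-\tfrac14\ul\sqrt n\,g(x,sU)+(K+\eps\sqrt n)\,\omega .
\]
Lemma~\ref{L-av} gives $\av{g(\hat X,sU)}\le C(Kh+\eps)$. This is $Ch$ in the smooth case, and $Cn^{-1/4}$ in general if we take $\eps=n^{-1/4}$. The theorem follows from \eqref{split}, \eqref{step1} and Lemma~\ref{L-reduce}.
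\end{proof}

\subsection{Linear costs}
We first show that idling does not help a preemptive controller. Without abandonment this is known; see the coupling in \cite[p.~1126]{AMR}, as used in \cite{AG}.

\begin{lemma}\label{L-couple}
Given any policy, one can construct on an extension of its probability space a work-conserving policy $(\tilde X,\tilde Q,\tilde Z)$ such that $\av{\tilde Q_i}_T\le\av{Q_i}_T$ for all $i$ and $T$. Moreover $\tilde X_i\le X_i$ at all times if $\gamma_i\le\mu_i$.
\end{lemma}

\begin{proof}
Give the second system the same initial counts and the same arrivals. Let $\tilde Z$ be a fixed function of $(\tilde X,Z)$ with
\[
Z\wedge\tilde X\le\tilde Z\le\tilde X,\qquad e\cdot\tilde Z=(e\cdot\tilde X)\wedge n .
\]
This is possible since $e\cdot Z\le n$. Put $D_i=\mu_iZ_i+\gamma_iQ_i$, and define $\tilde D_i$ likewise. Using independent randomness, let each class-$i$ departure from the first system cause one from the second with probability $1\wedge(\tilde D_i/D_i)$. Give the second system further class-$i$ departures at rate $(\tilde D_i-D_i)^+$. Label each of its class-$i$ departures a service completion with probability $\mu_i\tilde Z_i/\tilde D_i$, and an abandonment otherwise. All rates are evaluated just before the jump. This defines a work-conserving policy.

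Whenever $\tilde X_i=X_i$, we have $\tilde Z_i\ge Z_i$ and $\tilde D_i-D_i=(\mu_i-\gamma_i)(\tilde Z_i-Z_i)$. If $\gamma_i\le\mu_i$, the order $\tilde X_i\le X_i$ is therefore preserved, and $\tilde Q_i\le(\tilde X_i-Z_i)^+\le Q_i$.

If $\gamma_i>\mu_i$, the order $\tilde X_i\ge X_i$ is preserved, and so $\tilde Z_i\ge Z_i$. Dynkin's formula gives
\[
0\le\tau_T^{-1}e^{-\alpha T}\Exp\bigl[\tilde X_i(T)-X_i(T)\bigr]
=-(\mu_i+\alpha)\av{\tilde Z_i-Z_i}_T-(\gamma_i+\alpha)\av{\tilde Q_i-Q_i}_T .
\]
Hence $\av{\tilde Q_i-Q_i}_T\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-linear}]
(a) We have $\mathcal J=\sqrt n\,J$, and Lemma~\ref{L-couple} gives $\mathcal J^n_*=\sqrt n\,\widehat V^n$. Apply Theorem~\ref{T-index}.

(b) Relabel the classes so that $c_1>c_d=\min_ic_i$. Under every work-conserving policy the total number of customers is a birth--death process $Y$, with birth rate $\Lambda^n$ and death rate $\mu(y\wedge n)+\gamma(y-n)^+$. Its law does not depend on the policy.

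Consider the preemptive work-conserving policy that gives class $d$ the lowest priority. The number of waiting customers outside class $d$ is
\[
\Bigl(\sum_{i<d}X_i-n\Bigr)^+=\Bigl(\sqrt n\sum_{i<d}\hat X_i-n\rho_d\Bigr)^+\le Ch|\hat X|^3 .
\]
By Lemma~\ref{L-av},
\begin{equation}\label{pre}
\mathcal J^n_*\le c_d\av{(Y-n)^+}+Ch .
\end{equation}

Now let $\pi$ be nonpreemptive. Couple it as in Lemma~\ref{L-couple}, and put $Y=e\cdot\tilde X\le e\cdot X$. Consider the events
\[
B_t=\{Y(t)\ge n\},\qquad E_t=\{Q_1(t)\ge1\}\cup\{e\cdot Z(t)<n\}.
\]
We have $c\cdot Q\ge c_d\,e\cdot Q+(c_1-c_d)Q_1$ and $e\cdot Q\ge(Y-n)+(n-e\cdot Z)$. Hence
\begin{equation}\label{nonpre}
c\cdot Q(t)\ge c_d(Y(t)-n)^++\min\{c_d,\,c_1-c_d\}\,1_{B_t\cap E_t}.
\end{equation}

Suppose that $B_t\setminus E_t$ occurs. Suppose also that in $(t,t+\frac1n]$ exactly one class-$1$ customer arrives, no service is completed in either system, and no class-$1$ customer abandons the first system. Given the past, this has probability at least
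\[
\frac{\lambda^n_1}{n}\exp\Bigl(-\frac{\lambda^n_1+2n\mu+\gamma}{n}\Bigr)\ge\kappa_0,
\]
for a constant $\kappa_0\in(0,1)$. On this event $Z$ cannot change, because all servers are busy and $\pi$ does not preempt. So the new customer is still waiting at time $t+\frac1n$. Also $Y$ stays at or above $n$, since the second system has no abandonments when $Y=n$. Writing $\phi(t)=\Prob(B_t\cap E_t)$, we conclude that
\[
\phi(t)+\phi(t+\tfrac1n)\ge\kappa_0\Prob(B_t).
\]

As $\gamma\le\mu$, the process $Y$ stochastically dominates the $M/M/\infty$ queue with rates $\Lambda^n$ and $\mu$ and the same initial state. At time $t\ge1$ that queue is the sum of independent binomial and Poisson variables. Uniformly in $t\ge1$, its mean is $n+O(\sqrt n)$ and its variance is at least $\kappa n$. The Berry--Esseen theorem gives $\Prob(B_t)\ge\kappa$ for all $t\ge1$ and large $n$. Integrating the last display against $e^{-\alpha t}$, we get $\liminf_{T}\av\phi_T\ge\kappa$.

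By \eqref{nonpre}, $\mathcal J(\pi)\ge c_d\av{(Y-n)^+}+\kappa$. Comparison with \eqref{pre} completes the proof.
\end{proof}

We end with two remarks on the scope of the results.

\begin{remark}
The constants in Theorems~\ref{T-index} and~\ref{T-convex} are locally uniform in $(\lambda,\mu,\gamma,\ell)$ on the set where \eqref{S} holds. Indeed, the only estimate that is not explicit is the bound on $M_\eta$ in the proof of Theorem~\ref{T-HJB}, and that argument is unchanged if the parameters converge along the sequence $\eta\to0$. So the rates $\mu^n_i$ and $\gamma^n_i$ may depend on $n$, as in \cite{ABP}. One then solves \eqref{HJB} with the parameters of the $n$th system, taking $\lambda_i=\rho_i\mu^n_i$ and $\ell_i=h(\lambda^n_i-n\rho_i\mu^n_i)$.
\end{remark}

\begin{remark}
We do not know whether $n^{-1/4}$ can be improved to $n^{-1/2}$ for convex costs that are neither separable nor smooth. For nonlinear costs our benchmark is the best work-conserving preemptive policy, as in \cite{AMR,ABP}. The proof of Lemma~\ref{L-couple} shows that this is the optimum over all policies if $r$ is nondecreasing and $\gamma_i\le\mu_i$ for every $i$. We make no such claim otherwise. Finally, the ergodic problem with $\beta\le0$ and some $\gamma_i=0$ is excluded by \eqref{S} and is not treated here.
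\end{remark}

\end{document}
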